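\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Decompositions into pseudo-arcs]{Continuous decompositions of Peano continua\\ into pseudo-arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nondegenerate Peano continuum admits a continuous decomposition into pseudo-arcs if and only if it has no local separating point. This removes the hypothesis of local planarity from a theorem of Prajs. The decompositions consist of the fibers of a generic map with large fibers into the Hilbert cube. As an application, we show that each compact connected manifold of dimension at least two has open self-maps, arbitrarily close to the identity, all of whose fibers are pseudo-arcs.
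\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The following theorem determines which locally connected continua can be filled continuously with pseudo-arcs. (Terminology is collected at the end of the introduction.)

\begin{theorem}\label{T:main}
For a nondegenerate Peano continuum $X$, the following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ has no local separating point.
\item $X$ has a continuous decomposition into pseudo-arcs.
\item $X$ has a continuous decomposition into at least two nondegenerate acyclic continua.
\end{enumerate}
\end{theorem}

Lewis and Walsh \cite{LW} constructed a continuous decomposition of the plane into pseudo-arcs. Prajs \cite{P1} proved the theorem above for locally planar $X$, with acyclic curves in (iii), and he later decomposed the Menger curve \cite{P2}. These results left the problem of whether local separating points are the only obstruction in general. We know of no further cases in the literature, apart from those that follow from these by operations such as taking products. Theorem~\ref{T:main} makes no assumption on the dimension or the local structure of $X$. The substantial implication is (i)$\Rightarrow$(ii).

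For surfaces, the quotient space can be identified with the help of Moore's theorem. Our second result controls the quotient in all dimensions.

\begin{theorem}\label{T:man}
Let $X$ be a compact connected manifold of dimension at least $2$, with or without boundary, or a nondegenerate strongly locally homogeneous Peano continuum without local separating points. For each $\eps>0$, there exists an open surjection $X\to X$ that is $\eps$-close to the identity and all of whose fibers are pseudo-arcs.
\end{theorem}

For manifolds of dimension at least $3$, Walsh \cite{Wa} obtained continuous decompositions into nondegenerate cellular sets. Theorem~\ref{T:man} shows that all these sets can be pseudo-arcs. It also applies to compact connected Menger manifolds of every positive dimension, which are strongly locally homogeneous by \cite{Be}. The case of the Menger curve goes back to \cite{P2}.

Both theorems rest on a more refined statement. Let $\mu$ be a Whitney map for $X$, and call $\mu(K)$ the {\bf size} of a continuum $K$. Fix $0<t<\mu(X)$. Let $\cL(X)$ be the space of all maps $g$ from $X$ to the Hilbert cube such that each point of $X$ lies in a continuum of size at least $t$ on which $g$ is constant. With the uniform metric, $\cL(X)$ is a non-empty complete metric space.

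\begin{theorem}\label{T:gen}
Let $X$ be a nondegenerate Peano continuum without local separating points. For comeagerly many $g\in\cL(X)$, each non-empty fiber of $g$ is a pseudo-arc of size $t$, and $g$ is open as a map onto its image.
\end{theorem}

By varying $t$, the pseudo-arcs can be made arbitrarily small or arbitrarily dense in $X$.

The proof has three steps. First, in Sections~\ref{S:split} and \ref{S:long}, we approximate $X$ by the finite graphs of Bing's brick partitions. This is in the spirit of projective Fra{\"i}ss{\'e} theory \cite{IS} and of the work of Basso, Codenotti and Vaccaro \cite{BCV}. Using Menger's theorem, we show that the successive approximations in the proof of Tietze's theorem can be carried out with large fibers. Second, in Section~\ref{S:hi}, we prove that the components of fibers of a generic map are hereditarily indecomposable. Without a lower bound on the size of fibers, results of this type are due to Krasinkiewicz \cite{Kr} and Levin \cite{Le}. Third, in Section~\ref{S:chain}, we obtain chainability by rebuilding $X$ one brick at a time. Attaching a brick joins two chains at a point, which could create a triod. It does not, because the second step allows us to assume that this point is at an end of both chains. The three theorems are deduced in Section~\ref{S:proofs}.

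\subsection*{Notation and conventions}
All spaces are metric and all maps are continuous. A {\bf Peano continuum} is a locally connected continuum. A point $p$ is a {\bf local separating point} if $O\setminus\{p\}$ is disconnected for some connected open set $O$. A continuum is {\bf acyclic} if each map from it to the circle is null-homotopic. A space is {\bf strongly locally homogeneous} if each point $x$ has arbitrarily small neighborhoods $O$ such that $x$ can be sent to any point of $O$ by a homeomorphism that is the identity outside $O$.

By $C(X)$ we denote the compact space of subcontinua of $X$ with the Hausdorff metric. A {\bf Whitney map} is a map $\mu\colon C(X)\to[0,\infty)$ that vanishes on singletons and is strictly increasing with respect to inclusion. Such maps exist, and each point of a continuum $K$ lies in subcontinua of $K$ of all sizes between $0$ and $\mu(K)$; see \cite{IN}. A partition of $X$ into continua is a {\bf continuous decomposition} if the function sending a point to the element containing it is continuous into $C(X)$. In that case the quotient map is open.

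An {\bf $\eps$-map} is a map whose fibers have diameter less than $\eps$. A compact set is {\bf $\eps$-chainable} if it has an $\eps$-map into $\mathbb R$, and a continuum is {\bf chainable} if this holds for all $\eps>0$. A continuum is {\bf hereditarily indecomposable} if any two intersecting subcontinua of it are comparable under inclusion. By Bing's theorem \cite{B2}, there is, up to homeomorphism, exactly one nondegenerate chainable hereditarily indecomposable continuum, the {\bf pseudo-arc}.

The Hilbert cube $Q=\prod_{i\geq1}[0,1]$ carries the metric $\rho(u,v)=\sup_i2^{-i}|u_i-v_i|$, and $\rho$ also denotes the uniform distance between maps into $Q$. We write $\osc(g,A)=\diam g(A)$. The union of a family $\Gamma$ of sets is denoted by $|\Gamma|$. Unless stated otherwise, interiors and frontiers are taken in $X$.

Until the last subsection of Section~\ref{S:proofs}, $X$ is a nondegenerate Peano continuum without local separating points. Thus a connected open subset of $X$ remains connected after removing a finite set.

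\section{Splitting and packing}\label{S:split}

\subsection{Walls and rooms}
The facts in this subsection are verified in Appendix~\ref{A:bricks}. Fix finite covers $\cB_0,\cB_1,\dots$ of $X$, whose members are called {\bf bricks} of {\bf level} $0,1,\dots$, with the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item Each brick is the closure of its interior. The interiors of the bricks of one level are connected and pairwise disjoint.
\item Each brick of level $n$ is a union of bricks of level $n+1$, and the mesh of $\cB_n$ tends to $0$.
\item If $P,P'\in\cB_n$ intersect, then $\Int(P\cup P')$ is connected.
\end{enumerate}

A {\bf block} is a union of bricks of one level. A {\bf face} is a non-empty intersection of two distinct bricks of one level. Its {\bf door} is the set of its points that lie in no third brick of that level; by (B3), doors are non-empty. A {\bf wall} is a finite union of faces. Walls are closed and nowhere dense, and the frontier of a block is a wall. The {\bf rooms} of a wall $\Sigma$ are the components of $X\setminus\Sigma$. Levels will always be taken so high that the blocks and walls already under consideration are unions of bricks and of faces of that level.

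Let $G_n(\Sigma)$ be the graph on $\cB_n$ in which distinct $P,P'$ are adjacent if $P\cap P'\not\subseteq\Sigma$. For $\Gamma\subseteq\cB_n$, put $O(\Gamma)=\Int|\Gamma|\setminus\Sigma$.
\begin{enumerate}[label=(F\arabic*)]
\item $\Gamma$ is connected in $G_n(\Sigma)$ iff $|\Gamma|\setminus\Sigma$ is connected iff $O(\Gamma)$ is connected. In particular, the sub-bricks of a connected set form a connected set, and a connected block has connected interior.
\item The rooms of $\Sigma$ are the sets $|\Gamma|\setminus\Sigma$, for $\Gamma$ a component of $G_n(\Sigma)$.
\item The door of two adjacent bricks misses $\Sigma$.
\item The bricks meeting a connected subset of $X\setminus\Sigma$ form a connected set in $G_n(\Sigma)$.
\end{enumerate}

\subsection{Splitting a room}
The absence of local separating points enters the construction through the following lemma. In it, adjacency and connectedness refer to the graphs $G_m(\Sigma)$.

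\begin{lemma}\label{L:link}
Let $\Gamma\subseteq\cB_n$ be connected. Let $P_1,\dots,P_r\in\cB_n\setminus\Gamma$, not necessarily distinct, each be adjacent to a member of $\Gamma$. Let $T_1,\dots,T_k$, $k\geq1$, be open sets meeting $|\Gamma|$. Then, at some level, there are pairwise disjoint connected sets $\Pi_1,\dots,\Pi_r$ of sub-bricks of $\Gamma$ such that each $\Pi_i$ has a member adjacent to a sub-brick of $P_i$ and, for each $j$, a member contained in $T_j$.
\end{lemma}

\begin{proof}
Let $\Gamma_m$ be the set of sub-bricks of $\Gamma$ of level $m$. We consider $q=r+k-1$ subsets of $\Gamma_m$, called sources. For $i\leq r$, take the members adjacent to a sub-brick of $P_i$. For $2\leq j\leq k$, take the members contained in $T_j$.

\begin{claim}\label{C:menger}
If $T$ is an open set meeting $|\Gamma|$, then, for some $m$, there are $q$ disjoint paths in $\Gamma_m$, one starting in each source, that end with bricks contained in $T$.
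\end{claim}

\begin{proof}
Suppose not. Adjoin a new vertex for each source, joined to the members of that source, and apply Menger's theorem. For each $m$, we get a source and a set $S_m$ of fewer than $q$ bricks that meets each path in $\Gamma_m$ from this source to a brick contained in $T$. Along a subsequence, the source has a fixed index and the bricks in $S_m$ converge to a finite set $F$.

Say the source corresponds to $P_i$. The open set $O(\Gamma\cup\{P_i\})\setminus F$ is connected, so it contains an arc from $\Int P_i$ to $T\cap O(\Gamma)$. For large $m$ in the subsequence, the bricks meeting this arc avoid $S_m$. By (F4), they contain a path from a sub-brick of $P_i$ to a member of $\Gamma_m$ contained in $T$. The part of this path after the last sub-brick of $P_i$ contradicts the choice of $S_m$. If the source corresponds to $T_j$, use an arc in $O(\Gamma)\setminus F$ from $T_j$ to $T$.
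\end{proof}

We argue by induction on $k$. The claim settles $k=1$. Let $k>1$. Raising the level, and replacing each $P_i$ by a suitable sub-brick, we can assume that there is $b\in\Gamma$ such that all bricks meeting $b$ belong to $\Gamma$ and lie in $T_1$. Apply the claim with $T=\Int b$, and stop each path at its first sub-brick of $b$. For $i\leq r$, let $\Pi_i'$ be the $i$-th path without its last brick. It is non-empty, since $b$ misses $P_i$. Its last brick $P_i'$ meets $b$, so it lies in $T_1$.

Let $\Gamma'$ consist of the sub-bricks of $b$ and the remaining $k-1$ paths. This set is connected and disjoint from each $\Pi_i'$. Each $P_i'$ is adjacent to it, and $|\Gamma'|$ meets $T_2,\dots,T_k$. Apply the inductive hypothesis to $\Gamma'$, $P_1',\dots,P_r'$ and $T_2,\dots,T_k$, and add the sub-bricks of $\Pi_i'$ to the $i$-th resulting set.
\end{proof}

\begin{lemma}\label{L:split}
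Let $O$ be a room of a wall $\Sigma$, let $E_0,E_1$ be disjoint closed sets missing $O$, and let $\eta>0$. Then $\ov O=Y_0\cup Y_1$ for blocks $Y_0,Y_1$ with disjoint interiors such that
\begin{enumerate}[label=(\roman*)]
\item $Y_0\cap E_1=Y_1\cap E_0=\emptyset$;
\item each component of $O\setminus(Y_0\cap Y_1)$ is $\eta$-dense in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with the bricks contained in $\ov O$, in the graphs $G_m(\Sigma)$. Choose non-empty open sets $T_1,\dots,T_k\subseteq O$ such that any set meeting all of them is $\eta$-dense in $O$. Choose $n$ so that no brick of level $n$ meeting $E_0$ intersects one meeting $E_1$. Take a continuum $K\subseteq O$ that meets each $T_j$ and the interior of each brick of level $n$ in $\ov O$. Then take $m>n$ so that no brick of level $m$ meets both $K$ and $E_0\cup E_1$.

Among the bricks of level $m$ missing $E_0\cup E_1$, let $\Gamma$ be the component containing those that meet $K$. It contains all sub-bricks of each brick of level $n$ that misses $E_0\cup E_1$. So a brick outside $\Gamma$ lies in a brick of level $n$ meeting $E_c$, for exactly one $c\in\{0,1\}$. Give it color $c$. By the choice of $n$, each component $C_1,\dots,C_r$ of the set of bricks outside $\Gamma$ has a single color. If $r=0$, take $Y_0=\ov O$ and $Y_1=\emptyset$.

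Otherwise, pick $P_i\in C_i$ adjacent to $\Gamma$, and get $\Pi_i$ from Lemma~\ref{L:link}. At the level of the $\Pi_i$, the sets $C_i\cup\Pi_i$ are connected and disjoint. By adding adjacent bricks one at a time, enlarge them to a partition of all bricks in $\ov O$ into $r$ connected parts. Give the $i$-th part the color of $C_i$, and let $Y_c$ be the union of the parts of color $c$. Each brick meeting $E_c$ has color $c$, which gives (i). The door of an edge within one part misses $\Sigma\cup(Y_0\cap Y_1)$, so each part stays connected for this larger wall. Hence each component of $O\setminus(Y_0\cap Y_1)$ contains the interiors of the bricks of some $\Pi_i$. This gives (ii).
\end{proof}

Note that each component in (ii) lies in $Y_0$ or in $Y_1$.

\subsection{Packing}
In the next lemma, a family of sets is called connected if its intersection graph is connected.

\begin{lemma}\label{L:pack}
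For each $\delta>0$, there is $\theta\in(0,\delta)$ with the following property. Let $\cP$ be a finite family of non-empty sets, and let $g\colon|\cP|\to Q$. Let $\cC$ be a collection of connected subfamilies of $\cP$ with $\osc(g,|C|)<\theta$ for $C\in\cC$. Then $\bigcup\cC$ can be partitioned into connected families $\Gamma$, each of which includes a member of $\cC$ and satisfies $\osc(g,|\Gamma|)<\delta$.
\end{lemma}

\begin{proof}
Fix $l$ with $2^{-l}<\delta$, and put $q=2^l$, $\lambda=\delta/(2q)$ and $\theta=2^{-l-1}\lambda$. Partition $\mathbb R$ into intervals of length $\lambda$ in two ways, shifted by $\lambda/2$. Using one of these partitions in each of the first $l$ coordinates, we get $q$ partitions of $Q$ into boxes. Each set of diameter less than $\theta$ lies in a box of one of them.

For $c\leq q$, consider the $C\in\cC$ for which $g(|C|)$ lies in a box of the $c$-th partition, and merge any two that have a common member. This produces disjoint connected families, the clusters of stage $c$, each mapped into one box.

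We build the parts in $q$ stages. At stage $c$, a cluster disjoint from the existing parts becomes a new part. In any other cluster, the unassigned members are added one at a time, each to a part that already contains an adjacent member of that cluster. A part can thus gain members of a cluster only if it had one before the stage. So after stage $c$, each of the first $l$ coordinates of $g$ varies by at most $(2c-1)\lambda<\delta$ on each part. The remaining coordinates contribute less than $\delta$ to $\rho$.
\end{proof}

\section{Maps with long fibers}\label{S:long}

Fix $\mu$ and $t$ as in the introduction. A connected set $A$ is {\bf long} if $\mu(\ov A)>t$. By continuity of $\mu$, if the room in Lemma~\ref{L:split} is long and $\eta$ is small, then all components in (ii) are long.

\begin{definition}
A {\bf domain} is a non-empty block $D$ whose components are long.
\begin{enumerate}
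\item[---] $\cL(D)$ is the space of maps $g\colon D\to Q$ such that each point of $D$ lies in a continuum of size at least $t$ on which $g$ is constant. The components of fibers of $g$ are its {\bf leaves}.
\item[---] A {\bf maze} in $D$ is a wall $\Sigma$ with $\Fr D\subseteq\Sigma\subseteq D$ whose rooms in $D$ are long. When speaking of rooms of a maze, we mean those in $D$.
\item[---] A {\bf tiling} of $D$ is a finite cover of $D$ by long connected blocks contained in $D$, called {\bf tiles}, with disjoint interiors.
\end{enumerate}
\end{definition}

By compactness of $C(D)$, the space $\cL(D)$ is closed among all maps $D\to Q$. It contains the constant maps. The frontiers of the tiles of a tiling form a maze, whose rooms are the interiors of the tiles. We start with two lemmas that pass from maps to tilings.

\begin{lemma}\label{L:tile}
For each $\delta>0$, there is $\theta>0$ with the following property. Let $g\in\cL(D)$, and let $\cP$ be a finite family of connected blocks with disjoint interiors and union $D$, on each of which $g$ has oscillation less than $\theta$. Then $D$ has a tiling by unions of members of $\cP$ with $\osc(g,W)<\delta$ for each tile $W$.
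\end{lemma}

\begin{proof}
The members of $\cP$ meeting a leaf $L$ form a connected family, on whose union $g$ has oscillation less than $2\theta$. This union is a neighborhood of $L$ in $D$. So either it is strictly larger than $L$, or $L$ is a component of $D$. In both cases it is long. Apply Lemma~\ref{L:pack} to these families.
\end{proof}

In particular, taking for $\cP$ the bricks of a high level in $D$, we see that tilings on which $g$ has arbitrarily small oscillation exist.

\begin{lemma}\label{L:open}
Let $g\colon D\to Q$ be a map, and let $\mathcal G$ be an open subset of $\{(K,x)\in C(D)\times D\mid x\in K\}$. If $\mathcal G$ contains all pairs $(K,x)$ with $g$ constant on $K$, then, for some $\theta>0$, it contains all pairs with $\osc(g,K)<\theta$. In particular, the hypothesis holds for all maps close to $g$.
\end{lemma}

\begin{proof}
The function $\osc(g,K)$ is continuous and positive on the compact complement of $\mathcal G$.
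\end{proof}

The next proposition passes from mazes back to maps.

\begin{proposition}\label{P:ext}
Let $\Sigma$ be a maze in $D$, and let $f\colon D\to Q$ be a map with $\osc(f,O)<\delta$ for each room $O$. Then there is $g\in\cL(D)$ with $\rho(f,g)<2\delta$ that is injective on $\Sigma$. Consequently, each continuum $K$ on which $g$ is constant has a point $x$ such that
\begin{equation}\label{E:star}
K\cap\Sigma\subseteq\{x\}\quad\text{and}\quad K\subseteq\bigcup\{\ov O\mid O\text{ is a room and }x\in\ov O\}.
\end{equation}
\end{proposition}

\begin{proof}
We first describe one step of an iteration. Let $h\colon D\to Q$ be a map, and fix a coordinate $i$. For a room $O$, write $h_i(\ov O)=[a,b]$. If $a=b$, do nothing in $O$. Otherwise, let $a'<b'$ divide $[a,b]$ into thirds. Apply Lemma~\ref{L:split} with
\[
E_0=\{x\in\Fr O\mid h_i(x)\leq a'\},\qquad E_1=\{x\in\Fr O\mid h_i(x)\geq b'\}
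\]
and with $\eta$ so small that the resulting components are long. Put $F=Y_0\cap Y_1$. Then $h_i$ maps $F\cap\Fr O$ into $[a',b']$, $Y_0\cap\Fr O$ into $[a,b']$, and $Y_1\cap\Fr O$ into $[a',b]$. By Tietze's theorem, we can extend $h_i|\Fr O$ first over $F$, with values in $[a',b']$ there, then over $Y_0$, with values in $[a,b']$, and over $Y_1$, with values in $[a',b]$.

Do this in all rooms, leave the other coordinates unchanged, and add the sets $F$ to the maze. We get a larger maze and a map $h'$ equal to $h$ on the old maze. For each old room $O$, we have $h'_i(\ov O)\subseteq h_i(\ov O)$, and the oscillation of $h_i'$ on each new room in $O$ is at most $\frac23\osc(h_i,O)$.

Embeddings are dense among maps $D\to Q$. So we can start with $\Sigma$ and an embedding $h$ with $\rho(f,h)<\delta$ and $\osc(h,O)<\delta$ for all rooms $O$. Iterate the step, treating each coordinate infinitely often. For a room $O$ of any stage, the image of $\ov O$ under each coordinate only shrinks at later stages, and the largest oscillation on rooms tends to $0$. Hence the maps converge uniformly to a map $g$ with $g=h$ on $\Sigma$ and $\rho(g,h)<\delta$. Given $x\in D$, choose at each stage a room whose closure contains $x$. A subsequence of these closures converges to a continuum of size at least $t$ that contains $x$ and on which $g$ is constant. So $g\in\cL(D)$.

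Finally, if $K$ misses $\Sigma$, then it lies in one room, and any $x\in K$ satisfies \eqref{E:star}. Otherwise $K\cap\Sigma=\{x\}$. If a room $O$ meets $K$ and $x\notin\ov O$, then $K\cap O$ is a proper clopen subset of $K$, which is impossible.
\end{proof}

\section{Hereditary indecomposability}\label{S:hi}

We need the theorem of this section for all domains, not only for $X$.

\begin{theorem}\label{T:hi}
For each domain $D$, the set of $g\in\cL(D)$ all of whose leaves are hereditarily indecomposable is comeager in $\cL(D)$.
\end{theorem}

\begin{proof}
Let $U,V\subseteq X$ be disjoint open sets, and let $A\subseteq U$ and $B\subseteq V$ be compact. Adapting the criterion of Krasinkiewicz and Minc \cite{KM}, call $g$ {\bf crooked} if no fiber of $g$ contains intersecting continua $K,K'$ with
\begin{equation}\label{E:crook}
K\cap A\neq\emptyset,\quad K\cap V=\emptyset,\quad K'\cap B\neq\emptyset,\quad K'\cap U=\emptyset.
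\end{equation}
By compactness, crooked maps form an open set. Any two incomparable continua satisfy \eqref{E:crook} for some $U,V$ from a fixed countable base and some closures $A,B$ of members of that base. So it suffices to fix $A,B,U,V$ and show that crooked maps are dense in $\cL(D)$.

Fix $f\in\cL(D)$ and $\delta>0$. Call a connected set {\bf ample} if it is long or meets both $U$ and $V$.

\begin{claim}\label{C:ample}
There are a tiling of $D$ with $\osc(f,W)<\delta$ for each tile $W$ and disjoint blocks $X_A,X_B\subseteq D$ containing $A\cap D$ and $B\cap D$, respectively, with the following property. If $\Sigma_0$ is the maze of the tiling, then each component of $D\setminus(\Sigma_0\cup X_A\cup X_B)$ is ample.
\end{claim}

\begin{proof}
Get $\theta_1$ from Lemma~\ref{L:tile} for $\delta$, and $\theta_2$ from Lemma~\ref{L:pack} for $\theta_1$. We consider the bricks in $D$ of one high level, two being adjacent if they intersect. Choose the level so that $f$ has oscillation less than $\theta_2/4$ on each brick, each brick intersecting a brick that meets $A$ lies in $U$, and likewise for $B$ and $V$. Call a brick neutral if it misses $A\cup B$. Call a connected set of neutral bricks free if its union is ample and $f$ has oscillation less than $\theta_2$ on it. Let $M$ be the set of bricks that belong to free sets.

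Let $P\notin M$ be neutral, and choose a leaf $L$ of $f$ meeting $P$. The bricks meeting $L$ form a connected set with long union, on which $f$ has oscillation less than $\theta_2/2$. Let $C(P)$ be the component of $P$ among the neutral bricks meeting $L$. It is not free, so its union is not long. Hence it is adjacent to a non-neutral brick, and its union meets $U$ or $V$. It does not meet both, again because $C(P)$ is not free. Say that $P$ has type $U$ or type $V$ accordingly.

Bricks $P,P'$ of different types are not adjacent, since otherwise $C(P)\cup C(P')$ would be free. A brick adjacent to one that meets $A$ lies in $U$, so it neither has type $V$ nor meets $B$. The same holds with $(A,U)$ and $(B,V)$ interchanged. Let $X_A$ be the union of the bricks that meet $A$ or have type $U$, and define $X_B$ symmetrically. These blocks are disjoint, and the remaining bricks are those in $M$.

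By Lemma~\ref{L:pack}, $|M|$ is a union of ample connected blocks with disjoint interiors, on each of which $f$ has oscillation less than $\theta_1$. Apply Lemma~\ref{L:tile} to these blocks together with the single bricks outside $M$. A component of $D\setminus(\Sigma_0\cup X_A\cup X_B)$ is the interior of a component of the union of the bricks from $M$ in one tile. Its closure contains one of the ample blocks, so it is ample.
\end{proof}

We now separate $X_A$ from $X_B$ four times, leaving openings in $V$ the first two times and in $U$ the last two times. Put $V_1=V_2=V$ and $V_3=V_4=U$.

\begin{claim}\label{C:four}
There are blocks $X_A=Z_0\subseteq\dots\subseteq Z_4\subseteq D\setminus X_B$ and mazes $\Sigma_0\subseteq\dots\subseteq\Sigma_4$ such that, with $F_s$ the frontier of $Z_s$ relative to $D$,
\begin{equation}\label{E:four}
F_s\cap Z_{s-1}=\emptyset\quad\text{and}\quad F_s\setminus V_s\subseteq\Sigma_s,\qquad\text{for }s=1,\dots,4.
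\end{equation}
\end{claim}

\begin{proof}
We also maintain that $\Sigma_s\subseteq\Sigma_0\cup Z_s$ and that all components of the set $D\setminus(\Sigma_0\cup Z_s\cup X_B)$ are ample. For $s=0$, this is Claim~\ref{C:ample}.

Let $O$ range over the components of $D\setminus(\Sigma_0\cup Z_{s-1}\cup X_B)$. They are rooms of the wall $\Sigma_0\cup\Fr Z_{s-1}\cup\Fr X_B$. If $O$ meets $V_s$, choose a brick $b_O\subseteq O\cap V_s$. If it does not, then $O$ is long. Apply Lemma~\ref{L:split} with $E_0=Z_{s-1}$ and $E_1=X_B$ to get $\ov O=Y_0^O\cup Y_1^O$. Take $\eta$ so small that the resulting components are ample, are long if $O$ is long, and meet $\Int b_O$ if $b_O$ is defined. Put
\[
Z_s=Z_{s-1}\cup\bigcup_OY_0^O,\qquad Z_s'=X_B\cup\bigcup_OY_1^O.
\]
Then $F_s=Z_s\cap Z_s'$ misses $Z_{s-1}\cup X_B$, and $F_s\cap O=Y_0^O\cap Y_1^O\cap O$. At a high level, let $F'$ be the union of the faces $P\cap P'$ with $P\subseteq Z_s$ and $P'\subseteq Z_s'$, omitting those for which $P$ and $P'$ lie in the same $b_O$. Put $\Sigma_s=\Sigma_{s-1}\cup F'$. All requirements are now clear, except that the rooms of $\Sigma_s$ are long.

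If $b_O$ is defined, then $O\setminus F'$ is connected. Indeed, the connected set $\Int b_O$ misses $F'$ and meets each component of the dense subset $O\setminus F_s$. Let $R$ be a room of $\Sigma_{s-1}$, and let $R'$ be a component of $R\setminus F'$. Each $O$ is contained in $R$ or disjoint from it, and $F'\cap R$ is covered by the sets $O$. If $R'$ meets some $O$ for which $b_O$ is not defined, then it contains a component of $O\setminus F_s$, so it is long. Otherwise, $R'$ contains $O\setminus F'$ for each $O$ that it meets. The union of $R'$ with these sets $O$ is then open and closed in $R$, so it equals $R$. Thus $R'$ is dense in $R$, and it is long.
\end{proof}

By Proposition~\ref{P:ext}, there is $g\in\cL(D)$ with $\rho(f,g)<2\delta$ that is injective on $\Sigma_4$. Let $K,K'$ be continua in a fiber of $g$ that satisfy \eqref{E:crook}. The continuum $K$ meets $Z_0$. If it were not contained in $Z_2$, it would meet the disjoint sets $F_1$ and $F_2$ outside $V$. By \eqref{E:four}, it would then contain two points of $\Sigma_4$. So $K\subseteq Z_2$. Similarly, $K'$ has a point outside $Z_4$ and cannot meet both $F_3$ and $F_4$, so it misses $Z_2$. Hence $K\cap K'=\emptyset$, and $g$ is crooked.
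\end{proof}

\section{Chainability}\label{S:chain}

This section is devoted to the following theorem.

\begin{theorem}\label{T:chain}
For each $\eps>0$, the set of $g\in\cL(X)$ all of whose leaves are $\eps$-chainable is open and dense in $\cL(X)$.
\end{theorem}

We say that a compact set $K$ is {\bf $\eps$-chainable from} a set or a point $E$ if there is an $\eps$-map $K\to[0,\infty)$ that vanishes on $K\cap E$. An $\eps$-map on a compact set remains one after a small perturbation, and after extension to a small closed neighborhood. This has three consequences.
\begin{enumerate}[label=(C\arabic*)]
\item If $K$ is $\eps$-chainable from a closed set $Z$ with $\diam Z<\eps$, then $K\cup Z$ has an $\eps$-map into $[0,\infty)$ whose zero set is exactly $Z$. (Add a small multiple of the distance to $Z$, and extend by $0$.)
\item If $K_1\cap K_2=\{x\}$ and both sets are $\eps$-chainable from $x$, then $K_1\cup K_2$ is $\eps$-chainable. (Use (C1) with $Z=\{x\}$, and change the sign of one map.)
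\item If $K$ is $\eps$-chainable from $x\in K$, then some closed neighborhood of $K$ is $\eps$-chainable from some neighborhood of $x$. (Extend the map $\varphi$, and pass to $\max(\varphi-\eta,0)$ for a small $\eta>0$.)
\end{enumerate}
In particular, Lemma~\ref{L:open} applies to $\eps$-chainability and to $\eps$-chainability from $x$. This gives the openness in Theorem~\ref{T:chain}. For density we need two lemmas. The first is a version, at a single scale, of Bing's result \cite{B3} that each point of the pseudo-arc is an end point. It is proved in Appendix~\ref{A:end}.

\begin{lemma}\label{L:end}
An $\eps$-chainable hereditarily indecomposable continuum is $\eps$-chainable from each of its points.
\end{lemma}

\begin{lemma}\label{L:root}
Let $W$ be a long connected block. At each sufficiently high level, there is a long connected $\eps$-chainable block contained in $\Int W$.
\end{lemma}

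\begin{proof}
The bricks of a high level that meet a sufficiently dense continuum in $\Int W$ form a long connected block $W'\subseteq\Int W$. Take $t<t'<\mu(W')$. Theorem~\ref{T:hi}, applied to $W'$ with $t'$ in place of $t$, gives a hereditarily indecomposable continuum $L\subseteq W'$ of size at least $t'$. Choose a continuum $K\subseteq L$ with $t<\mu(K)<t'$, and points $x\in K$ and $y\in L\setminus K$. Each subcontinuum of $L$ containing $x$ and $y$ contains $K$.

Among the bricks of level $n$ meeting $L$, take a shortest path $P_1,\dots,P_k$ with $x\in P_1$ and $y\in P_k$. Each limit of the unions of these paths, as $n\to\infty$, is a subcontinuum of $L$ containing $x$ and $y$. So for large $n$ the union is long and lies in $\Int W$. By minimality, only consecutive bricks intersect. Hence there is a map sending $P_i$ into $[i-1,i]$ for each $i$, and it is an $\eps$-map if the bricks have diameter less than $\eps/2$.
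\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:chain}]
Fix $f\in\cL(X)$ and $\delta>0$. By Lemma~\ref{L:tile}, there is a tiling $\mathcal W$ of $X$ such that each $W\in\mathcal W$ has an open neighborhood $W^+$ with $\osc(f,W^+)<\delta$. Fix a level at which all bricks have diameter less than $\eps$ and Lemma~\ref{L:root} gives a block in the interior of each $W\in\mathcal W$. Let $D_0$ be the union of these disjoint blocks.

Enumerate the remaining bricks of this level as $Z_1,\dots,Z_m$, and put $D_j=D_0\cup Z_1\cup\dots\cup Z_j$. Let $W_j\in\mathcal W$ be the tile containing $Z_j$. Since tiles are connected, the enumeration can be chosen so that $Z_j$ intersects a brick $Z_j^-\subseteq D_{j-1}\cap W_j$ of the same level. Choose a point $e_j$ in the door of $Z_j\cap Z_j^-$. Each $D_j$ is a domain, and $D_m=X$.

Call a continuum $K\subseteq D_j$ {\bf $j$-good} if
\begin{enumerate}[label=(\alph*)]
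\item $K$ is $\eps$-chainable and $\osc(f,K)<2\delta$;
\item $\rho(f(x),f(y))<\delta$ for all $x\in K\cap\Fr D_j$ and $y\in K$;
\item if $l>j$ and $e_l\in K$, then $K\subseteq W_l^+$.
\end{enumerate}
The role of (b) and (c) is to keep the oscillation of $f$ from accumulating with $j$. The $j$-good continua form an open subset of $C(D_j)$ that is closed under taking subcontinua. Since $D_{j-1}\cap\Fr D_j\subseteq\Fr D_{j-1}$, each $(j-1)$-good continuum is $j$-good.

\begin{claim}\label{C:good}
For each $j\leq m$, there is a map in $\cL(D_j)$ all of whose leaves are $j$-good.
\end{claim}

\begin{proof}
For $j=0$, a constant map works; for (c), note that $e_l\in\Int W_l$. Let $j\geq1$, and write $D=D_{j-1}$, $Z=Z_j$, $W=W_j$ and $e=e_j$. By the inductive hypothesis, Lemma~\ref{L:open} and Theorem~\ref{T:hi}, there is $g\in\cL(D)$ whose leaves are $(j-1)$-good and hereditarily indecomposable. By Lemma~\ref{L:end}, each leaf is $\eps$-chainable from each of its points. By (c) and (C3), the leaf through $e$ has a closed neighborhood $N\subseteq W^+$ that is $\eps$-chainable from an open neighborhood $B$ of $e$. By Lemma~\ref{L:open}, there is $\theta>0$ such that each continuum $S\subseteq D$ with $\osc(g,S)<\theta$
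\begin{equation}\label{E:thin}
\begin{gathered}
\text{is $(j-1)$-good, is $\eps$-chainable from each of its points,}\\
\text{and lies in $N$ if it contains $e$.}
\end{gathered}
\end{equation}

Take a tiling of $D$ on whose tiles $g$ has oscillation less than $\theta/3$. Apply Lemma~\ref{L:split}, with small $\eta$, to the interior of a tile containing $e$ and the sets
\[
E_0=\{e\},\qquad E_1=(Z\setminus B)\cup\{e_l\mid l>j\}.
\]
These sets are disjoint, and they miss $\Int D$. Replace the tile by the closures of the resulting components. We obtain a tiling $\mathcal T$ of $D$ with a tile $C$ such that
\begin{equation}\label{E:C}
e\in C,\qquad C\cap Z\subseteq B,\qquad e_l\notin C\ \text{ for }l>j.
\end{equation}
By \eqref{E:thin}, each tile of $\mathcal T$ meeting $C$ lies in $N$.

Replacing $C$ by $C\cup Z$ turns $\mathcal T$ into a tiling of $D_j$. Let $\Sigma$ be its maze. Proposition~\ref{P:ext}, applied to a constant map, gives a map in $\cL(D_j)$ that is injective on $\Sigma$. Let $K$ be one of its leaves, and let $x$ be as in \eqref{E:star}. We show that $K$ is $j$-good.

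Let $S$ be the union of the tiles of $\mathcal T$ other than $C$ that contain $x$. If $S$ is non-empty, it satisfies \eqref{E:thin}. Put $K_1=K\cap S$ and $K_2=K\cap(C\cup Z)$. By \eqref{E:star},
\[
K=K_1\cup K_2\quad\text{and}\quad K_1\cap K_2\subseteq K\cap\Sigma\subseteq\{x\}.
\]
Note also that $K\cap\Fr D_j\subseteq\{x\}$. In particular, if $e_l\in K$ for some $l>j$, then $e_l=x$.

\emph{Case 1: $x\notin C\cup Z$.} Then $K\subseteq S$ by \eqref{E:star}. So $K$ is $(j-1)$-good, and hence $j$-good.

\emph{Case 2: $x\in C\setminus Z$.} Here $K_1$ misses $Z$, and $S\cup C\subseteq N$. By \eqref{E:C}, the compact set $K'=K_1\cup(K\cap C)\subseteq N$ meets $Z$ only inside $B$. So $K'$ is $\eps$-chainable from $Z$. By (C1), $K'\cup Z$ is $\eps$-chainable, and so is its subset $K$. Since $K\subseteq N\cup Z\subseteq W^+$, we have $\osc(f,K)<\delta$. This gives (a) and (b). Condition (c) is vacuous by \eqref{E:C}.

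\emph{Case 3: $x\in Z$.} By \eqref{E:C} and (C1), $C\cup Z$ is $\eps$-chainable from $Z$, so $K_2$ is $\eps$-chainable from $x$. If $S=\emptyset$, then $K=K_2$. Otherwise $K_1$ is $\eps$-chainable from $x$ by \eqref{E:thin}, and $K$ is $\eps$-chainable by (C2).

Next, $f(K)$ lies in the open $\delta$-ball around $f(x)$. For $K_2$, this holds because $x\in C\cup Z\subseteq W^+$. For $K_1$, note that if $S\neq\emptyset$, then $x\in D\cap Z\subseteq\Fr D$, and apply (b) to the $(j-1)$-good continuum $S$. Thus $K$ satisfies (a) and (b).

Finally, suppose that $x=e_l$ with $l>j$. The only bricks of our level containing $e_l$ are $Z_l$ and $Z_l^-$. So $Z=Z_l^-$, whence $W=W_l$ and $x\notin D$. Then $S=\emptyset$ and $K\subseteq C\cup Z\subseteq W_l^+$, which is (c).
\end{proof}

Let $g\in\cL(X)$ be given by the claim for $j=m$. By Lemmas~\ref{L:tile} and \ref{L:open}, there is a tiling of $X$ such that, for each point, the union of the tiles containing it is $m$-good. These unions are $\eps$-chainable, and $f$ has oscillation less than $2\delta$ on each tile. Proposition~\ref{P:ext} gives $f'\in\cL(X)$ with $\rho(f,f')<4\delta$, each of whose leaves lies in one of these unions.
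\end{proof}

\section{Continuous decompositions}\label{S:proofs}

\subsection{Generic maps}
It remains to cut the leaves down to size $t$. We use the observation, going back to Kelley \cite{Ke}, that the subcontinua of a fixed size of a hereditarily indecomposable continuum form a continuous decomposition of it.

\begin{proof}[Proof of Theorem~\ref{T:gen}]
For $\eta>0$, let $\mathcal S_\eta$ be the set of $g\in\cL(X)$ each of whose fibers lies in a continuum of size less than $t+\eta$. By local connectedness, such a continuum has a closed connected neighborhood of size less than $t+\eta$. By compactness, if $g\in\mathcal S_\eta$, then each set on which $g$ has sufficiently small oscillation lies in one of these neighborhoods. So $\mathcal S_\eta$ is open.

To see that it is dense, let $g\in\cL(X)$ have hereditarily indecomposable leaves; such maps are dense by Theorem~\ref{T:hi}. Let $\cD$ be the compact set of all continua of size $t$ on which $g$ is constant. They cover $X$. Two of them that intersect lie in one leaf, so they are comparable, and hence equal. The function $p\colon X\to\cD$ sending a point to the member containing it has closed graph, so it is continuous. Write $g=\bar g\circ p$, and approximate $\bar g$ by an embedding $\iota\colon\cD\to Q$. Then $\iota\circ p$ is close to $g$ and belongs to $\mathcal S_\eta$.

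By this and Theorems~\ref{T:hi} and \ref{T:chain}, comeagerly many $g$ belong to all $\mathcal S_\eta$ and have chainable hereditarily indecomposable leaves. A non-empty fiber of such a $g$ contains a continuum of size $t$ and, by compactness of $C(X)$, lies in a continuum of size at most $t$. So it is a continuum of size $t$, and therefore a pseudo-arc. The fibers form the family $\cD$ above. Continuity of $p$ says that they form a continuous decomposition, so $g\colon X\to g(X)$ is open.
\end{proof}

\subsection{The quotient space}
We use Bing's shrinking criterion; see \cite[Section~5]{Da}. It states that a surjection $g\colon X\to Y$ of compact metric spaces is a uniform limit of homeomorphisms provided that, for each $\eta>0$, there is a homeomorphism $h$ of $X$ such that $g\circ h$ is $\eta$-close to $g$ and $\diam h(g^{-1}(y))<\eta$ for all $y\in Y$.

\begin{proof}[Proof of Theorem~\ref{T:man}]
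In both cases $X$ has no local separating point. For a connected open set $O$, let $O^*$ be $O$ without the boundary of $X$ in the manifold case, and $O^*=O$ in the other case. Then $O^*$ is dense in $O$, and each bijection between finite subsets of $O^*$ extends to a homeomorphism of $X$ that is the identity outside $O$. Indeed, for finite $F$, the homeomorphisms supported in the connected set $O^*\setminus F$ have open orbits in it. So they act on it transitively, and the points can be moved one at a time.

Choose $t$ so that continua of size $t$ have diameter less than $\eps$. For $\eta>0$, let $\mathcal R_\eta$ be the set of $g\in\cL(X)$ for which there is a homeomorphism $h$ of $X$ with $\rho(g\circ h,g)<\eta$ and $\diam h(K)<\eta$ for each leaf $K$ of $g$. This set is open by Lemma~\ref{L:open}. We show that it is dense.

Let $f\in\cL(X)$ and $0<\delta<\eta/5$. Take a tiling of $X$ with $\osc(f,W)<\delta$ for each tile $W$, and a high level $n$ whose bricks have diameter less than $\eta/2$. For each $P\in\cB_n$, lying in the tile $W$, choose a finite set $B_P\subseteq(\Int W)^*$ so dense in $W$ that each subcontinuum of $W$ containing it is long. Make these sets pairwise disjoint. Choose $A_P\subseteq\Int P\cap(\Int W)^*$ of the same cardinality as $B_P$. There is a homeomorphism $H$ of $X$ that preserves each tile and maps each $A_P$ onto $B_P$. Then each $H(P)$ is long and $\osc(f,H(P))<\delta$.

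The images under $H$ of the covers $\cB_0,\cB_1,\dots$ again satisfy (B1)--(B3). For this new system of bricks, the sets $H(P)$, $P\in\cB_n$, form a tiling. Proposition~\ref{P:ext} gives $g\in\cL(X)$ with $\rho(f,g)<2\delta$, each of whose leaves lies in the union of the sets $H(P)$ containing one point. With $h=H^{-1}$, we have $\diam h(K)<\eta$ for each leaf $K$, and $\rho(g\circ h,g)<5\delta$. So $g\in\mathcal R_\eta$.

Take $g$ as in Theorem~\ref{T:gen} that belongs to all $\mathcal R_\eta$. By the shrinking criterion, $g\colon X\to g(X)$ is a uniform limit of homeomorphisms. Since $g$ is an $\eps$-map, there is $\theta>0$ such that points $x,y$ with $\rho(g(x),g(y))<\theta$ are at distance less than $\eps$. Choose a homeomorphism $k\colon X\to g(X)$ with $\rho(k,g)<\theta$. The map $k^{-1}\circ g$ is an open surjection whose fibers are pseudo-arcs. If $y=k^{-1}(g(x))$, then $\rho(g(y),g(x))=\rho(g(y),k(y))<\theta$. So this map is $\eps$-close to the identity.
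\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:gen} gives (i)$\Rightarrow$(ii). The pseudo-arc is acyclic and is not locally connected, which gives (ii)$\Rightarrow$(iii).

Assume (iii), and suppose that $O\setminus\{p\}$ is the union of disjoint non-empty open sets $A_+$ and $A_-$, where $O$ is open and connected. Then $p$ is in the closure of both sets. Let $d$ be the metric of $X$, and take $r>0$ so that the closed $r$-ball around $p$ lies in $O$. Define a map $u$ from $X$ to the unit circle by $u(p)=1$, $u=-1$ outside $O$, and
\[
u(x)=\exp\big(\pm i\pi\min(d(x,p)/r,1)\big)\quad\text{for }x\in A_\pm.
\]
Note that $u^{-1}(1)=\{p\}$. Let $L$ be the element of the decomposition containing $p$. Since $L$ is acyclic, there is a real-valued map $\alpha$ on a neighborhood of $L$ with $u=e^{i\alpha}$ and $\alpha(p)=0$. Near $p$, it is positive on $A_+$ and negative on $A_-$.

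The quotient map is open and its image is a nondegenerate continuum, so $L$ has empty interior. Choose $x_n\in A_+\setminus L$ converging to $p$. The elements $L_n\ni x_n$ converge to $L$. For large $n$, the map $\alpha$ is defined on $L_n$, does not vanish there, and is positive at $x_n$. So it is positive on $L_n$, and $\alpha\geq0$ on $L$. Using $A_-$, we get $\alpha\leq0$ on $L$. Hence $L=\{p\}$, a contradiction.
\end{proof}

\appendix

\section{Brick partitions}\label{A:bricks}

A {\bf brick partition} of a Peano continuum is a finite family of pairwise disjoint connected regular open sets with dense union such that $\Int(\ov U\cup\ov{U'})$ is uniformly locally connected for all members $U,U'$, equal or not. Bing proved that each Peano continuum has a sequence of brick partitions, each refining the previous one, with mesh tending to $0$. See \cite{B1,B4}, and \cite[Section~4]{BCV} for this formulation.

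Let $\cB_n$ consist of the closures of the members of the $n$-th partition. Then (B1) and (B2) are clear. If $\ov U\cap\ov{U'}\neq\emptyset$, then $U$ and $U'$ contain arbitrarily close points, so they are joined by a connected subset of $\Int(\ov U\cup\ov{U'})$. This gives (B3).

We verify (F1)--(F4). By (B1), a point lies in $\Int|\Gamma|$ exactly when all bricks of level $n$ containing it belong to $\Gamma$. A point of a door lies in only one face of level $n$. So a face whose door meets $\Sigma$ is contained in $\Sigma$, which is (F3).

If a connected set $K\subseteq X\setminus\Sigma$ is covered by bricks that meet it, then their traces on $K$ are relatively closed, and bricks with intersecting traces are adjacent. So these bricks form a connected set. This gives (F4), and it shows that $\Gamma$ is connected if $|\Gamma|\setminus\Sigma$ or $O(\Gamma)$ is. Conversely, let $\Gamma$ be connected. The union of the interiors of its bricks and the doors of its edges is connected, is contained in $O(\Gamma)$, and is dense in $|\Gamma|$. This gives (F1).

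Finally, the bricks containing a given point outside $\Sigma$ are pairwise adjacent. So the connected sets $|\Gamma|\setminus\Sigma$, for $\Gamma$ a component of $G_n(\Sigma)$, are open and pairwise disjoint. This gives (F2).

\section{An end point lemma}\label{A:end}

\begin{proof}[Proof of Lemma~\ref{L:end}]
Let $L$ be a hereditarily indecomposable continuum with an $\eps$-map $\varphi\colon L\to\mathbb R$, and let $x\in L$. After rescaling $\varphi$, we can assume that the preimage of each interval of length at most $2$ has diameter less than $\eps$. The lemma follows from the claim below, applied with $H=K=L$, $b=\max\varphi$ and any $a<\min\varphi$.

\begin{claim}
Let $H\subseteq L$ be closed with $\varphi(H)\subseteq[a,b]$. Suppose that there is a continuum $K$ with $x\in K\subseteq H\cap\{\varphi>a\}$ on which $\varphi$ takes a value greater than $b-1$. Then there is an $\eps$-map $\psi\colon H\to[0,1]$ with $\psi(x)=0$ and $\psi^{-1}(1)=H\cap\varphi^{-1}(a)$.
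\end{claim}

We prove the claim for $\varphi$ and $-\varphi$ simultaneously, by induction on the integer part of $b-a$. Put $c=\varphi(x)$. If $c\geq b-2$, which is always the case when $b-a\leq2$, take $\psi=\max(c-\varphi,0)/(c-a)$.

Assume $c<b-2$. For $s\in(b-2,b-1)$, let $K_s$ be the component of $x$ in $H\cap\{\varphi\leq s\}$, and put $m(s)=\min\varphi(K_s)$. Since $K\not\subseteq K_s$, hereditary indecomposability gives $K_s\subseteq K$. So $m(s)>a$. Fix a continuity point $s$ of the monotone function $m$, and put $a'=\max(a,m(s)-\frac12)$. As $\varphi>a'$ on the component $K_s$, there is a clopen subset $H'$ of $H\cap\{\varphi\leq s\}$ containing $K_s$ on which $\varphi>a'$.

For $s'<s$ close to $s$, the continuum $K_{s'}$ contains $x$, lies in $H'\cap\{\varphi<s\}$, and has a point with $\varphi<m(s)+\frac12\leq a'+1$. Moreover, $s-a'<b-a-1$. So the inductive hypothesis applies to $H'$, $-\varphi$ and the interval $[-s,-a']$. It gives an $\eps$-map $\psi'\colon H'\to[0,1]$ with $\psi'(x)=0$ and $(\psi')^{-1}(1)=H'\cap\varphi^{-1}(s)$.

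The set $H''=(H\setminus H')\cup(H\cap\varphi^{-1}(s))$ is closed, and $H'\cap H''=H'\cap\varphi^{-1}(s)$. Define
\[
\psi=\frac{\psi'}{2}\ \text{ on }H',\qquad \psi=\frac12+\frac{\max(s-\varphi,0)}{2(s-a)}\ \text{ on }H''.
\]
The two formulas agree on $H'\cap H''$. The fiber of $\psi$ over $\frac12$ lies in $\varphi^{-1}([s,b])$, and $b-s<2$. Each other fiber lies in a fiber of $\psi'$ or of $\varphi$. So $\psi$ is an $\eps$-map. It vanishes at $x$, and it equals $1$ exactly where $\varphi=a$.
\end{proof}

\end{document}
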